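# A short proof of the global stability of a three-dimensional supersonic conic shock wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li, Witt, and Yin that the supersonic conic shock attached to a circular cone persists globally under small nonsymmetric perturbations of the incoming potential flow. In a suitable logarithmic variable, the linearized problem is exactly a damped wave equation with a dissipative boundary condition on the shock. Its energy estimate needs neither a Hardy-type inequality nor an expansion for large Mach numbers, and a Picard iteration then gives the global solution. The argument applies to every supersonic background solution and improves the decay rate from $(1+z)^{-m_0}$, $m_0<\frac12$, to $(1+z)^{-1}$.

## §1. Introduction

This paper deals with the steady supersonic flow of a polytropic gas past an infinite circular cone. A uniform stream along the axis of a sufficiently sharp cone produces an attached conic shock, behind which the flow is self-similar [3], [14]. The question is whether this pattern survives in the whole space when the stream is perturbed without any symmetry.

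Let the pressure be $A\rho^\gamma$, where $A>0$ and $\gamma>1$. The unperturbed stream has velocity $(0,0,q_0)$, density $\rho_0$, and sound speed $c_0<q_0$. For a flow with potential $\Phi$, the density $\rho$ and the sound speed $c$ are determined by Bernoulli's law
$$c^2=A\gamma\rho^{\gamma-1}=c_0^2+\tfrac{\gamma-1}{2}\bigl(q_0^2-|\nabla\Phi|^2\bigr),\tag{1.1}$$
and conservation of mass reads
$$\operatorname{div}(\rho\nabla\Phi)=0.\tag{1.2}$$

In cylindrical coordinates $(z,r,\theta)$, the cone is $r=b_0z$ and the unknown shock is $r=\chi(z,\theta)$, with $\chi(0,\theta)=0$. We look for solutions $\Phi^\pm$ of (1.2) in
$$\Omega_-=\{z>0,\ r>\chi\},\qquad \Omega_+=\{z>0,\ b_0z\le r<\chi\}$$
such that
$$\partial_r\Phi^+-b_0\partial_z\Phi^+=0\quad\text{on } r=b_0z,\tag{1.3}$$
$$\Phi^+=\Phi^-,\qquad(\rho^+\nabla\Phi^+-\rho^-\nabla\Phi^-)\cdot\nabla(r-\chi)=0\quad\text{on } r=\chi,\tag{1.4}$$
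$$\Phi^-=\varepsilon\Phi_0^-,\qquad \partial_z\Phi^-=q_0+\varepsilon\Phi_1^-\quad\text{on } z=0.\tag{1.5}$$
Here $\Phi_0^-,\Phi_1^-$ are fixed smooth functions on the plane with compact support in $\{0<r<l\}$.

Write $z=R\cos\omega$, $r=R\sin\omega$, and $b_0=\tan\alpha$. A *supersonic background solution* is a solution for $\varepsilon=0$ of the form
$$\Phi^-=q_0z,\qquad \chi=s_0z=z\tan\sigma,\qquad \Phi^+=\hat\Phi=R\,U(\omega)\quad(\alpha\le\omega\le\sigma),$$
where $\alpha<\sigma<\frac\pi2$ and, with $V=U'$,
$$V^2<c^2<U^2+V^2\quad\text{on }[\alpha,\sigma],\qquad c_0<q_0\sin\sigma.\tag{1.6}$$
Finally, let $b_*$ be the positive root of $(\gamma-1)b^2(1+b^2)=2$.

The main result is:

**Theorem 1.1.** *(i) If $0<b_0<b_*$ and $q_0$ is sufficiently large, then there is a supersonic background solution, and it satisfies $\partial_z\hat\Phi>c$.*

*(ii) For every supersonic background solution there are $\varepsilon_0,C>0$ such that, for $0<\varepsilon<\varepsilon_0$, problem (1.2)–(1.5) has a global $C^\infty$ supersonic shock solution $(\Phi^\pm,\chi)$. It coincides with the background solution near the vertex, and*
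$$|\nabla\Phi^+-\nabla\hat\Phi|+\Bigl|\frac{\chi(z,\theta)}{z}-s_0\Bigr|\le\frac{C\varepsilon}{1+z}\quad\text{in }\Omega_+.\tag{1.7}$$

In (1.7), $\hat\Phi$ is continued slightly beyond $\omega=\sigma$ as a solution of (1.2). The constants depend on the background solution and on the fixed functions $\Phi_0^-,\Phi_1^-$.

**Remark 1.1.** *Theorem 1.1 contains the main theorem of Li, Witt, and Yin [9, Theorem 1.1]. There $1<\gamma<3$, $b_0$ is small, $q_0$ is large, and the rate is $(1+z)^{-m_0}$ for any $m_0<\frac12$.*

**Remark 1.2.** *The background solution of [9] satisfies (1.6). The first inequality says that the denominator of the ordinary differential system [9, (2.1)] is positive. The second says that the flow is supersonic, and the third is Lax's entropy condition ahead of the shock.*

We briefly review related work. For axially symmetric perturbations, global solutions were obtained by Lien and Liu [11] with the Glimm scheme. Piecewise smooth global solutions in the symmetric case are due to Chen, Xin, and Yin [2], Cui and Yin [4], and Hu and Zhang [7]. Without symmetry, Chen [1] constructed local solutions near the vertex, while Godin [5] and Xin and Yin [13] proved global results with a Dirichlet condition on the fixed boundary. The physical condition (1.3) was treated in [9], which is the closest work to ours; see [10] for the related piston problem. The proof in [9] expands the background solution and the linearized coefficients for large $q_0$. It then constructs a weighted multiplier for small $b_0$, and absorbs a shock term of unfavorable sign by a Hardy-type inequality whose constant has to be tracked.

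Our proof rests on one observation. For an explicit function $f$, the variable $t=\ln R+f(\omega)$ turns the linearized equation and shock condition into
$$a_0(w_{tt}+w_t)-\partial_\omega(a_1w_\omega)-a_2w_{\theta\theta}=0,\qquad a_1w_\omega+\kappa(w_t+w)=0.$$
The coefficients $a_i(\omega)$ and $\kappa$ are positive. On multiplying by $2w_t+w$, every term has the right sign, and the sizes of the coefficients play no role.

The remaining tools are known. The shift $f$ removes a mixed derivative, as the Prandtl–Glauert–Lorentz transformation does in acoustics. The shock is straightened by a variant of the partial hodograph transformations in [12], [1], [10]. As in [9], we commute with the scaling and rotation fields, and we add to the multiplier a transversal term of Rellich type that vanishes on the cone. No result of [9] and no local existence theorem for shocks is used.

The paper is arranged as follows. In §2 we construct the background solution and linearize the equation. In §3 we pass to a fixed domain. The basic energy estimate is proved in §4, the higher-order estimates in §5, and Theorem 1.1 in §6. The appendix contains the proof of a classical linear existence lemma.

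Throughout, $C$ and $c_1$ denote positive constants that depend only on the background solution and on $\Phi_0^-,\Phi_1^-$. Repeated indices are summed.

## §2. The self-similar background solution

In this section we prove Theorem 1.1 (i) and introduce the variable $t$.

The velocity of $\hat\Phi=RU(\omega)$ is $Ue_R+Ve_\omega$, where $e_R,e_\omega,e_\theta$ is the spherical frame. Hence (1.2) becomes
$$\Bigl(1-\frac{V^2}{c^2}\Bigr)(V'+U)+U+V\cot\omega=0,\qquad U'=V.\tag{2.1}$$
With $\rho_+=\rho(\sigma)$, conditions (1.3)–(1.4) become
$$V(\alpha)=0,\qquad U(\sigma)=q_0\cos\sigma,\qquad \rho_+V(\sigma)=-\rho_0q_0\sin\sigma.\tag{2.2}$$

**Lemma 2.1.** *If $0<b_0<b_*$ and $q_0$ is large, then (2.1)–(2.2) has a solution satisfying (1.6) and $\partial_z\hat\Phi>c$.*

**Proof.** Measure speeds in units of $q_0$, so that $q_0=1$ and $c_0$ is small. Put $\tau=\rho_0/\rho_+$. By (1.1), the two conditions at $\sigma$ amount to
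$$U(\sigma)=\cos\sigma,\qquad V(\sigma)=-\tau\sin\sigma,\qquad \frac{\tau^{\gamma-1}(1-\tau^2)}{1-\tau^{\gamma-1}}=\frac{2c_0^2}{(\gamma-1)\sin^2\sigma}.$$
The left side of the last equation is a $C^1$ function of $\tau^{\gamma-1}$ with derivative $1$ at the origin. So there is a small root $\tau>0$, which is continuous in $\sigma\in[\alpha,\frac\pi2)$ and tends to zero uniformly as $c_0\to0$.

For $\sigma\in[\alpha,\alpha+\ell]$, solve (2.1) from $\sigma$ down to $\alpha$ with these data. If $\ell$ and $c_0$ are small, then $(U,V,c^2,V')$ stays as close as we wish to
$$\bigl(\cos\alpha,\ 0,\ \tfrac{\gamma-1}{2}\sin^2\alpha,\ -2\cos\alpha\bigr).$$
The value $V(\alpha)$ is continuous in $\sigma$ and negative for $\sigma=\alpha$. For $\sigma=\alpha+\ell$ it is at least $\ell\cos\alpha-\tau$, which is positive once $c_0$ is small enough. Thus $V(\alpha)=0$ for some $\sigma\in(\alpha,\alpha+\ell)$.

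Finally, $\partial_z\hat\Phi=U\cos\omega-V\sin\omega$ is close to $\cos^2\alpha$, and $b_0<b_*$ is equivalent to $\cos^4\alpha>\frac{\gamma-1}{2}\sin^2\alpha$. This gives $\partial_z\hat\Phi>c$, and (1.6) follows. $\square$

From now on we fix any supersonic background solution. Since $V^2<c^2$, (2.1) continues it slightly beyond $\sigma$. By (1.6) and (2.2), we have $\rho_+c(\sigma)>\rho_+|V(\sigma)|>\rho_0c_0$, so $\rho_+>\rho_0$. Consequently,
$$\lambda:=q_0\sin\sigma+V(\sigma)=q_0\sin\sigma\Bigl(1-\frac{\rho_0}{\rho_+}\Bigr)>0,\qquad \kappa:=\rho_+\cos\sigma>0.\tag{2.3}$$

Define
$$t=\ln R+f(\omega),\qquad f(\omega)=\int_\sigma^\omega\frac{UV}{c^2-V^2}\,d\omega'.\tag{2.4}$$
Note that $f(\sigma)=0$ and $f'(\alpha)=0$. In the coordinates $(X^i)=(t,\omega,\theta)$, every vector field $J$ satisfies
$$R^3\sin\omega\,\operatorname{div}J=\partial_iJ^i,\qquad\text{where } J^i:=R^3\sin\omega\;J\cdot\nabla X^i.\tag{2.5}$$
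By (1.1), the derivative of the mass flux $u\mapsto\rho u$ is the matrix $\mathcal A(u)=\rho\,(I-c^{-2}u\otimes u)$.

**Lemma 2.2.** *One has*
$$R^3\sin\omega\,\bigl(\mathcal A(\nabla\hat\Phi)\nabla X^i\cdot\nabla X^j\bigr)_{i,j}=e^t\operatorname{diag}(-a_0,a_1,a_2),\tag{2.6}$$
*with the positive functions of $\omega$*
$$a_0=e^{-f}\rho\sin\omega\,\frac{U^2+V^2-c^2}{c^2-V^2},\qquad a_1=e^{-f}\rho\sin\omega\Bigl(1-\frac{V^2}{c^2}\Bigr),\qquad a_2=\frac{e^{-f}\rho}{\sin\omega}.$$
*Hence the linearization at $\hat\Phi$ of $\mathcal N(\Phi):=-e^{-t}R^3\sin\omega\,\operatorname{div}(\rho\nabla\Phi)$ is*
$$Lw=a_0(w_{tt}+w_t)-\partial_\omega(a_1w_\omega)-a_2w_{\theta\theta}.\tag{2.7}$$

**Proof.** We have $R\nabla t=e_R+f'e_\omega$, $R\nabla\omega=e_\omega$, and $R\sin\omega\,\nabla\theta=e_\theta$. Also, $U+f'V=Uc^2/(c^2-V^2)$. Therefore
$$\frac{R^2}{\rho}\mathcal A\nabla t\cdot\nabla\omega=f'-\frac{(U+f'V)V}{c^2}=0,$$
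$$\frac{R^2}{\rho}\mathcal A\nabla t\cdot\nabla t=1+f'^2-\frac{(U+f'V)^2}{c^2}=1-\frac{U^2}{c^2-V^2}.$$
The other entries are immediate. Since $R=e^{t-f}$, this proves (2.6). Positivity follows from (1.6), and (2.7) follows from (2.5). $\square$

## §3. Reduction to a fixed domain

In this section we reduce (1.2)–(1.5) to a problem for one function on a half-cylinder. We begin with the flow ahead of the shock. By (1.6), we can fix $s_1,s_2$ with $c_0/\sqrt{q_0^2-c_0^2}<s_1<s_2<s_0$.

**Lemma 3.1.** *For small $\varepsilon$, problem (1.2), (1.5) has a smooth solution $\Phi^-=q_0z+\phi$ in $\{z\ge0,\ r\ge s_2z\}$. The function $\phi$ is supported in a fixed compact set not containing the origin, and $\|\phi\|_{C^8}\le C\varepsilon$.*

**Proof.** With $z$ as time, $\phi$ solves a quasilinear wave equation whose propagation speed at $\phi=0$ is $c_0/\sqrt{q_0^2-c_0^2}$. We use the standard local theory of such equations [6, Chapter VI]: given $T$, compactly supported smooth data of sufficiently small size $\varepsilon$ yield a smooth solution on $[0,T]\times\mathbb R^2$ with $C^8$-norm $O(\varepsilon)$.

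Take $T>l/(s_2-s_1)$. For small $\varepsilon$ the propagation speed is less than $s_1$. So $\phi$ is supported in $l_0-s_1z\le r\le l+s_1z$ for some $l_0>0$. In the region $r\ge s_2z$ it therefore vanishes near the origin and for $z>l/(s_2-s_1)$, and we extend it by zero. $\square$

We choose the unit of length so that, for $\omega$ near $\sigma$, $\phi$ vanishes unless $1\le t\le t_1$, where $t_1$ is fixed. Set
$$M=[\alpha,\sigma]\times(\mathbb R/2\pi\mathbb Z),\qquad Q=[0,\infty)\times M.$$
The points of $Q$ are written $Y=(t,y,\theta)$, and its lateral boundaries are $\Sigma=\{y=\alpha\}$ and $\Gamma=\{y=\sigma\}$. We regard $L$ as an operator on $Q$, with $y$ in place of $\omega$, and put
$$Bw=a_1w_y+\kappa(w_t+w)\quad\text{on }\Gamma.$$
Indices $i,j$ run over $t,y,\theta$. We write $Dw=(w,w_t,w_y,w_\theta)$ and denote the corresponding variable by $p=(p_0,p_t,p_y,p_\theta)$.

We have $q_0z-\hat\Phi=e^t\psi(\omega)$, where $\psi=e^{-f}(q_0\cos\omega-U)$ satisfies $\psi(\sigma)=0$ and $\psi'(\sigma)=-\lambda\ne0$. For $t\ge0$ and small $p_0$ and $\varepsilon$, the equation
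$$(\Phi^--\hat\Phi)(t,\sigma+\eta,\theta)=p_0,\quad\text{that is,}\quad \psi(\sigma+\eta)=e^{-t}\bigl(p_0-\phi(t,\sigma+\eta,\theta)\bigr),\tag{3.1}$$
thus has a unique small solution $\eta=\eta(t,\theta,p_0)$, which is smooth.

Fix a smooth function $\zeta(y)$ equal to $0$ near $\alpha$ and to $1$ near $\sigma$. Given $w\in C^\infty(Q)$ with $|Dw|$ small, define
$$X(Y)=\bigl(t,\ y+\zeta(y)\,\eta(t,\theta,w(Y)),\ \theta\bigr),\qquad \xi(t,\theta)=\eta\bigl(t,\theta,w(t,\sigma,\theta)\bigr).\tag{3.2}$$
The middle component of $X$ is strictly increasing in $y$. So $X$ is a diffeomorphism from $Q$ onto $\{t\ge0,\ \alpha\le\omega\le\sigma+\xi\}$. On this set we put
$$\Phi^+=\hat\Phi+w\circ X^{-1}.\tag{3.3}$$
By (3.1), the condition $\Phi^+=\Phi^-$ holds automatically on the surface $\omega=\sigma+\xi$, which will be the shock.

**Lemma 3.2.** *There is $\delta_0>0$ such that, for small $\varepsilon$ and $|Dw|\le\delta_0$, the function (3.3) satisfies (1.2)–(1.4) if and only if*
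$$\begin{cases}Lw=H^{ij}(Y,Dw)\,\partial_{ij}w+F(Y,Dw)&\text{in }Q,\\ w_y=0&\text{on }\Sigma,\\ Bw+H^{yj}(Y,Dw)\,\partial_jw=G(Y,Dw)&\text{on }\Gamma.\end{cases}\tag{3.4}$$
*Here $H=(H^{ij})$ is symmetric, and $H,F,G$ are smooth for $|p|\le\delta_0$ and have the following properties.*

*(a) $(H,F,G)=(H_0,F_0,G_0)+(H_1,F_1,G_1)$. The first triple is independent of $\varepsilon$ and has bounded derivatives of every order. At $p=0$, the functions $H_0,F_0,G_0,\partial_pF_0,\partial_pG_0$ vanish. The second triple is supported in $1\le t\le t_1$ and has $C^6$-norm at most $C\varepsilon$.*

*(b) $H^{yt}=H^{y\theta}=0$ whenever $y=\alpha$ and $p_y=0$.*

**Proof.** **Step 1. The form of the problem.** The map $X$ depends on $w$ but not on its derivatives. By the chain rule, $\mathcal N(\Phi^+)\circ X$ is therefore affine in $\partial^2w$, with coefficients that are smooth in $(Y,Dw)$. We write it as $Lw-H^{ij}\partial_{ij}w-F$.

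Let $J=\rho^+\nabla\Phi^+-\rho^-\nabla\Phi^-$. In the notation (2.5), the second condition in (1.4) is
$$e^{-t}\bigl(J^\omega-J^t\xi_t-J^\theta\xi_\theta\bigr)=0\quad\text{on }\omega=\sigma+\xi.\tag{3.5}$$
The left side is a smooth function of $(Y,Dw)$ on $\Gamma$. We write it as $Bw+H^{yj}\partial_jw-G$, which defines $G$.

Near $\Sigma$, the map $X$ is the identity, and
$$\operatorname{diag}(-a_0,a_1,a_2)+H=e^{-t}R^3\sin\omega\,\bigl(\mathcal A(\nabla\Phi^+)\nabla X^i\cdot\nabla X^j\bigr)_{i,j}.$$
Since $f'(\alpha)=0$, the normal $\nabla\omega$ to the cone is orthogonal there to $\nabla t$ and $\nabla\theta$. Hence $\nabla\Phi^+\cdot\nabla\omega=R^{-2}w_y$ on the cone, and (1.3) means $w_y=0$. In that case $\mathcal A(\nabla\Phi^+)\nabla\omega=\rho^+\nabla\omega$, which proves (b).

**Step 2. The linearization.** Let $H_0,F_0,G_0$ be the functions obtained for $\phi=0$, and assume $\phi=0$ in this step. Then $\eta=-e^{-t}p_0/\lambda+O(p_0^2)$, so $w\circ X^{-1}$ agrees with $w$ to first order in $w$. As $\hat\Phi$ is an exact solution, Lemma 2.2 shows that the linearization of $\mathcal N(\Phi^+)\circ X$ at $w=0$ is $Lw$.

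Next consider (3.5). The background value $\hat J$ of $J$ is divergence free and has $\hat J^\theta=0$, so $\partial_\omega\hat J^\omega=-\partial_t\hat J^t$. On $\omega=\sigma$, (2.2) gives $\hat J=(\rho_+-\rho_0)q_0\cos\sigma\,e_R$. By (2.3), this means
$$\hat J^\omega=0,\qquad \hat J^t=\kappa\lambda e^{2t}\qquad\text{on }\omega=\sigma.$$
To first order, $\xi=-e^{-t}w/\lambda$. Using (2.6), we find that the linearization of the bracket in (3.5) is
$$e^ta_1w_y+\xi\,\partial_\omega\hat J^\omega-\hat J^t\xi_t=e^ta_1w_y-\partial_t(\hat J^t\xi)=e^ta_1w_y+\kappa\,\partial_t(e^tw)=e^tBw.$$
Thus $H_0,F_0,G_0,\partial_pF_0,\partial_pG_0$ vanish at $p=0$.

**Step 3. Uniform bounds.** For $\phi=0$, the construction is invariant under the scaling $\Phi\mapsto e^s\Phi(e^{-s}\,\cdot)$. Hence
$$H_0(t,y,\theta,p)=H_0(0,y,\theta,e^{-t}p),\qquad F_0(t,y,\theta,p)=e^tF_0(0,y,\theta,e^{-t}p),$$
and $G_0$ scales like $F_0$. Since $F_0$ and $G_0$ vanish to second order at $p=0$, all derivatives of $H_0,F_0,G_0$ are bounded for $t\ge0$.

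Finally, $\phi$ enters $H,F,G$ only through $\nabla\Phi^-$ and through the derivatives of $\eta$ of order at most two. Lemma 3.1 and (3.1) therefore give the assertions on $H_1,F_1,G_1$. $\square$

## §4. The first-order energy estimate

In this section we prove the estimate on which everything else rests. Let $Z=(\partial_t,\partial_\theta)$. At a given time $t$, let $\|\cdot\|_0$ and $|\cdot|_0$ be the $L^2$-norms on $M$ and on the circle $\Gamma_t=\{t\}\times\{y=\sigma\}$. For $k\ge1$, put
$$\|w\|_k^2=\sum_{|\mu|\le k}\|\partial^\mu w\|_0^2,\qquad |w|_k^2=\sum_{|\beta|\le k-1}|Z^\beta Dw|_0^2,$$
where $\partial=(\partial_t,\partial_y,\partial_\theta)$ includes the time derivative.

**Theorem 4.1.** *There is $\delta_1>0$ with the following property. Let $h=(h^{ij})$ be smooth and symmetric, with $|h|+|\partial h|\le\delta_1$ in $Q$ and $h^{yt}=h^{y\theta}=0$ on $\Sigma$. Put $P=L-h^{ij}\partial_{ij}$. If $w\in C^\infty(Q)$ vanishes near $t=0$ and $w_y=0$ on $\Sigma$, then, for all $T>0$,*
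$$\|w\|_1^2(T)+\int_0^T\bigl(\|w\|_1^2+|w|_1^2\bigr)\,dt\le C\int_0^T\bigl(\|Pw\|_0^2+|Bw|_0^2\bigr)\,dt.\tag{4.1}$$

**Proof.** We use the multiplier $\mathcal Mw=2w_t+w+\nu(y-\alpha)w_y$, where $\nu>0$ is small.

**Step 1. The main identity.** Let $e(w)=a_1w_y^2+a_2w_\theta^2$. Integration by parts gives
$$\int_MLw\;w_t=\frac12\frac d{dt}\int_M\bigl(a_0w_t^2+e(w)\bigr)+\int_Ma_0w_t^2-\int_{\Gamma_t}a_1w_yw_t,$$
$$\int_MLw\,(w_t+w)=\frac12\frac d{dt}\int_M\bigl(a_0(w_t+w)^2+e(w)\bigr)+\int_Me(w)-\int_{\Gamma_t}a_1w_y(w_t+w).$$
Adding these and inserting $a_1w_y=Bw-\kappa(w_t+w)$, we obtain
$$\int_MLw\,(2w_t+w)+\int_{\Gamma_t}Bw\,(2w_t+w)=E_0'+I,\tag{4.2}$$
where
$$E_0=\int_M\Bigl(\frac{a_0}2w_t^2+\frac{a_0}2(w_t+w)^2+e(w)\Bigr)+\frac\kappa2|w|_0^2,$$
$$I=\int_M\bigl(a_0w_t^2+e(w)\bigr)+\kappa|w_t|_0^2+\kappa|w_t+w|_0^2.$$
By the trace inequality, $E_0$ is comparable to $\|w\|_1^2$. Integration in $y$ gives $\|w\|_0\le C(|w|_0+\|w_y\|_0)$, and the definition of $B$ gives $|w_y|_0\le C(|w|_0+|w_t|_0+|Bw|_0)$. Hence
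$$\|w\|_1^2+|w|_0^2+|w_t|_0^2+|w_y|_0^2\le C\bigl(I+|Bw|_0^2\bigr).\tag{4.3}$$

**Step 2. The trace of $w_\theta$.** Another integration by parts gives
$$\int_MLw\,(y-\alpha)w_y=\frac d{dt}\int_Ma_0(y-\alpha)w_tw_y+\frac{\sigma-\alpha}2\int_{\Gamma_t}\bigl(a_2w_\theta^2-a_0w_t^2-a_1w_y^2\bigr)+O(\|w\|_1^2).$$
Add $\nu$ times this identity to (4.2). The term with $w_\theta^2$ is positive, and (4.3) controls the other new boundary terms and the error term. For a small fixed $\nu$, we get
$$E_1'+c_1\bigl(\|w\|_1^2+|w|_1^2\bigr)\le\int_MLw\,\mathcal Mw+C|Bw|_0^2,\tag{4.4}$$
where $E_1=E_0+\nu\int_Ma_0(y-\alpha)w_tw_y$ is still comparable to $\|w\|_1^2$.

**Step 3. The perturbation.** Write $\mathcal M=m^i\partial_i+1$. Since $h$ is symmetric,
$$h^{ij}\partial_{ij}w\;\mathcal Mw=\partial_i\Bigl(h^{ij}\partial_jw\,\mathcal Mw-\tfrac12m^ih^{jk}\partial_jw\,\partial_kw\Bigr)+O\bigl(\delta_1|Dw|^2\bigr).$$
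The flux through $\Sigma$ vanishes, because $m^y=0$ and $h^{yj}\partial_jw=0$ there. So replacing $L$ by $P$ in (4.4) changes $E_1$ by $O(\delta_1\|w\|_1^2)$ and adds an error $O(\delta_1)(\|w\|_1^2+|w|_1^2)$. For small $\delta_1$, the Cauchy–Schwarz inequality and integration in $t$ now give (4.1). $\square$

## §5. Higher-order energy estimates

In this section we set up an iteration for (3.4) on all of $Q$ and bound the iterates. Put
$$N_k(w;T)^2=\sup_{t\le T}\|w\|_k^2+\int_0^T\bigl(\|w\|_k^2+|w|_k^2\bigr)\,dt,\qquad N_k(w)=N_k(w;\infty).$$
For small $\delta\ge\varepsilon$, let
$$\mathcal K=\{\bar w\in C^\infty(Q):\ \bar w=0\text{ for }t\le1,\ \ \bar w_y=0\text{ on }\Sigma,\ \ N_6(\bar w)\le\delta\}.$$
Let $\bar w\in\mathcal K$. Since $H^2(M)\subset L^\infty(M)$, we have $\|\bar w\|_{C^4(Q)}\le C\delta$. By Lemma 3.2, the matrix $h=H(Y,D\bar w)$ then satisfies the hypotheses of Theorem 4.1. We define $w=\mathcal T\bar w$ by the linear problem
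$$\begin{cases}Pw=F(Y,D\bar w)&\text{in }Q,\\ w_y=0&\text{on }\Sigma,\\ Bw+h^{yj}\partial_jw=G(Y,D\bar w)&\text{on }\Gamma,\end{cases}\qquad w=0\text{ for }t\le1.\tag{5.1}$$

This problem is covered by the following classical lemma, applied with $g=\operatorname{diag}(-a_0,a_1,a_2)+h$. See Ikawa [8] for such mixed problems; a proof is included in the appendix.

**Lemma 5.1.** *Let $P=-g^{ij}\partial_{ij}+(\text{lower-order terms})$ have smooth coefficients on $Q$. Assume that $g$ is symmetric, $g^{tt}<0$, and the $(y,\theta)$-block of $g$ is positive definite. Let $\kappa>0$, and let $F^*,G^*$ be smooth and vanish for $t\le1$. Then the problem*
$$Pw=F^*\text{ in }Q,\qquad g^{yj}\partial_jw=0\text{ on }\Sigma,\qquad g^{yj}\partial_jw+\kappa(w_t+w)=G^*\text{ on }\Gamma$$
*has a unique smooth solution that vanishes for $t\le1$.*

The fields $Z$ commute with $L$ and $B$, and they preserve the condition $w_y=0$ on $\Sigma$. So Theorem 4.1 applies to $Z^\beta w$, with
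$$PZ^\beta w=Z^\beta F+[Z^\beta,h^{ij}]\partial_{ij}w,\qquad BZ^\beta w=Z^\beta\bigl(G-h^{yj}\partial_jw\bigr).\tag{5.2}$$

We estimate the right sides by the usual counting of derivatives. Let $|\beta|\le k-1$. By the chain rule, they are sums of products of a bounded coefficient, factors $\partial^\mu D\bar w$, and at most one factor $\partial^\mu Dw$. On $\Gamma$, only tangential $\partial^\mu$ occur. Call $|\mu|$ the weight of such a factor. Each weight is at most $k-1$, and the weights in a product add up to at most $k$.

We put one factor of largest weight in $L^2$. Every other factor has weight at most $[k/2]$, so its $L^\infty$-norm is controlled by $\|\cdot\|_{[k/2]+3}$. Note that
$$[k/2]+3=6\quad\text{for }k=6,\qquad [k/2]+3\le k-1\quad\text{for }k\ge7.\tag{5.3}$$
The same counting applies to arbitrary derivatives of order at most $k-2$ of the interior equation.

**Theorem 5.2.** *There is $C_*\ge1$ such that $\mathcal T$ maps $\mathcal K$ into itself if $\delta=C_*\varepsilon$ and $\varepsilon$ is small.*

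**Proof.** Take $k=6$, and let $\mathbf 1$ be the indicator function of $\{t\le t_1\}$. By Lemma 3.2 (a) and Taylor's formula in $p$, each product can be taken to be of one of two kinds. Either it has at least two factors, one of which comes from $\bar w$, or its coefficient is $O(\varepsilon\mathbf 1)$. Since $\|\bar w\|_6\le\delta$ and $\varepsilon\le\delta$, we obtain, for $|\beta|\le5$,
$$\|PZ^\beta w\|_0+\|Lw\|_4\le C\bigl(\delta\|w\|_6+\delta\|\bar w\|_6+\varepsilon\mathbf 1\bigr),$$
$$|BZ^\beta w|_0\le C\bigl(\delta|w|_6+\delta|\bar w|_6+|\bar w|_6\|w\|_6+\varepsilon\mathbf 1\bigr).$$
Solving (2.7) for $w_{yy}$ and using induction on the number of $y$-derivatives, we also have
$$\|w\|_6\le C\sum_{|\beta|\le5}\|Z^\beta w\|_1+C\|Lw\|_4.$$

Now apply (4.1) to $Z^\beta w$ and sum over $|\beta|\le5$. Since $\int_0^T|\bar w|_6^2\|w\|_6^2\,dt\le\delta^2N_6(w;T)^2$, we arrive at
$$N_6(w;T)\le C_1\bigl(\varepsilon+\delta^2+\delta N_6(w;T)\bigr),$$
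where $C_1\ge1$ is independent of $T,\varepsilon,\delta$. Choose $C_*=4C_1$, and take $\varepsilon$ so small that $C_1\delta\le\frac14$. Then $N_6(w;T)\le\delta$ for every $T$. $\square$

From now on $\delta=C_*\varepsilon$. Define $w_0=0$ and $w_{n+1}=\mathcal Tw_n$. The next result will give a $C^\infty$ limit under a single smallness condition on $\varepsilon$.

**Theorem 5.3.** *If $\varepsilon$ is small, then $\sup_n\sup_{t\le T}\|w_n\|_k<\infty$ for all $k$ and $T$.*

**Proof.** The case $k=6$ is Theorem 5.2. Let $k\ge7$ and assume the assertion for $k-1$. We write $K$ for constants that may depend on $k,T,\varepsilon$, but not on $n$. The constants $C$ remain independent of $k$. Let $\bar w=w_n$, $w=w_{n+1}$, and $t\le T$.

Differentiate the equation in (5.1) $k-2$ times. By (5.3), all terms except $g^{ij}\partial_{ij}\partial^\mu w$ with $|\mu|=k-2$ are bounded by $K$ in $L^2(M)$. Since $g^{yy}\ge c_1$, induction on the number of $y$-derivatives gives
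$$\|w\|_k\le K\Bigl(1+\sum_{|\beta|\le k-1}\|Z^\beta w\|_1\Bigr).\tag{5.4}$$

For $|\beta|\le k-1$, (5.2) and (5.3) give
$$\|PZ^\beta w\|_0\le K\bigl(1+\|w\|_k+\|\bar w\|_k\bigr).$$
On $\Gamma$, the only terms of $BZ^\beta w$ that can contain a factor of weight $k-1$ are
$$\bigl(\partial_pG-\partial_jw\,\partial_pH^{yj}\bigr)\cdot Z^\beta D\bar w-h^{yj}\partial_jZ^\beta w.$$
Their coefficients are $O(\delta)$, independently of $k$. Factors of lower weight are handled by the trace inequality. Thus
$$|BZ^\beta w|_0\le C\delta\bigl(|Z^\beta w|_1+|Z^\beta\bar w|_1\bigr)+K\bigl(1+\|w\|_k+\|\bar w\|_k\bigr).$$

Put
$$\mathcal E_n(t)=\max_{j\le n}\sum_{|\beta|\le k-1}\Bigl(\|Z^\beta w_j\|_1^2(t)+\int_0^t|Z^\beta w_j|_1^2\,dt'\Bigr).$$
By (4.1), (5.4), and the last two estimates,
$$\mathcal E_n(t)\le C\delta^2\mathcal E_n(t)+K\int_0^t(1+\mathcal E_n)\,dt'.$$
If $C\delta^2\le\frac12$, Gronwall's inequality gives $\mathcal E_n\le K$ on $[0,T]$. Together with (5.4), this completes the induction. $\square$

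## §6. Proof of Theorem 1.1

Part (i) is Lemma 2.1. To prove (ii), we first show that the iterates converge.

Let $v_n=w_{n+1}-w_n$. Let $P_n,h_n,F_n,G_n$ denote the quantities in (5.1) for $\bar w=w_n$. For $n\ge1$,
$$P_nv_n=F_n-F_{n-1}+(h_n-h_{n-1})^{ij}\partial_{ij}w_n,$$
$$Bv_n=G_n-G_{n-1}-h_n^{yj}\partial_jv_n-(h_n-h_{n-1})^{yj}\partial_jw_n.$$
By Lemma 3.2 (a) and $\|w_n\|_{C^2}\le C\delta$, both right sides are bounded pointwise by $C\delta(|Dv_n|+|Dv_{n-1}|)$. Theorem 4.1 yields
$$N_1(v_n)\le C\delta\bigl(N_1(v_n)+N_1(v_{n-1})\bigr).$$
Hence $N_1(v_n)\le\frac12N_1(v_{n-1})$ for small $\varepsilon$, and $w_n$ converges in the norm $N_1$. By Theorem 5.3 and the Arzelà–Ascoli theorem, it converges in $C^\infty$ on compact subsets of $Q$. The limit $w$ is a smooth solution of (3.4) with
$$w=0\text{ for }t\le1,\qquad |Dw|\le C\varepsilon\text{ in }Q.\tag{6.1}$$

Define $\xi$ and $\Phi^+$ by (3.2)–(3.3). For $t\le1$ we have $\xi=0$ and $\Phi^+=\hat\Phi$, so they can be continued to $t<0$ by the background solution. By Lemmas 3.1 and 3.2, $\Phi^\pm$ solve (1.2)–(1.5) with the shock $\omega=\sigma+\xi(t,\theta)$. From (3.1)–(3.3) and (6.1),
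$$|\xi|+|\xi_t|+|\xi_\theta|\le C\varepsilon e^{-t},\qquad |\nabla\Phi^+-\nabla\hat\Phi|\le C\varepsilon R^{-1}.\tag{6.2}$$

Along the shock,
$$\ln z=t-f(\sigma+\xi)+\ln\cos(\sigma+\xi),$$
and the $t$-derivative of this expression is $1+O(\varepsilon)$. The shock is therefore a smooth graph $r=\chi(z,\theta)$, with $\chi/z=\tan(\sigma+\xi)$. In $\Omega_+$, the quantities $e^t$, $R$, and $z$ are comparable, and the perturbation vanishes for $t\le1$. So (6.2) gives (1.7).

Finally, the solution is uniformly $O(\varepsilon)$-close to the background solution. It therefore inherits the strict inequalities expressing supersonicity and the entropy conditions, as well as $\partial_z\Phi^+>c^+$ in the situation of (i). This proves Theorem 1.1. $\square$

## Appendix

**Proof of Lemma 5.1.** We use Galerkin's method. Let $a,b$ run over $y,\theta$, and write
$$Pw=-g^{tt}w_{tt}-g^{ta}\partial_aw_t-\partial_a(g^{aj}\partial_jw)+P_1w,$$
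where $P_1$ has order one. The weak form of the problem is that, for all $\varphi\in H^1(M)$,
$$\begin{aligned}&\int_M\Bigl[\bigl(-g^{tt}w_{tt}-g^{ta}\partial_aw_t+P_1w\bigr)\varphi+\bigl(g^{at}w_t+g^{ab}\partial_bw\bigr)\partial_a\varphi\Bigr]+\kappa\int_{\Gamma_t}(w_t+w)\varphi\\&\qquad=\int_MF^*\varphi+\int_{\Gamma_t}G^*\varphi.\end{aligned}$$
Restrict $w(t)$ and $\varphi$ to increasing finite-dimensional subspaces whose union is dense in $H^1(M)$. Each resulting linear system of ordinary differential equations has a smooth solution that vanishes for $t\le1$.

Differentiate the system $k$ times in $t$ and take $\varphi=\partial_t^{k+1}w$. The two top-order terms containing $g^{ta}$ cancel. The top-order terms containing $g^{tt}$ and $g^{ab}$ produce the derivative of the positive energy
$$\frac12\int_M\bigl(-g^{tt}(\partial_t^{k+1}w)^2+g^{ab}\,\partial_a\partial_t^kw\,\partial_b\partial_t^kw\bigr).$$
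The term $\kappa|\partial_t^{k+1}w|_0^2$ and the trace inequality control the other boundary terms. In each remaining term that contains $\partial_a\varphi$, a time derivative has fallen on a coefficient, and we integrate by parts once in $t$.

Gronwall's inequality and induction on $k$ now bound every $\partial_t^kw$ in $L^\infty(0,T;H^1(M))$, uniformly in the dimension. A weak limit solves the problem, and the estimate for $k=0$ gives uniqueness.

Suppose that all $\partial_t^kw$ belong to $L^\infty(0,T;H^m(M))$ for some $m\ge1$. For fixed $t$, the functions $w,w_t,w_{tt},\dots$ then successively solve elliptic conormal problems with interior data in $H^{m-1}$ and boundary data in $H^{m-1/2}$. By elliptic regularity, they belong to $L^\infty(0,T;H^{m+1}(M))$. Hence $w$ is smooth. $\square$

## References

[1] S. Chen, *Existence of stationary supersonic flows past a pointed body*, Arch. Ration. Mech. Anal. 156 (2001), 141–181.

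[2] S. Chen, Z. Xin, H. Yin, *Global shock waves for the supersonic flow past a perturbed cone*, Comm. Math. Phys. 228 (2002), 47–84.

[3] R. Courant, K. O. Friedrichs, *Supersonic Flow and Shock Waves*, Interscience, New York, 1948.

[4] D. Cui, H. Yin, *Global supersonic conic shock wave for the steady supersonic flow past a cone: polytropic gas*, J. Differential Equations 246 (2009), 641–669.

[5] P. Godin, *Global shock waves in some domains for the isentropic irrotational potential flow equations*, Comm. Partial Differential Equations 22 (1997), 1929–1997.

[6] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, Berlin, 1997.

[7] D. Hu, Y. Zhang, *Global conic shock wave for the steady supersonic flow past a curved cone*, SIAM J. Math. Anal. 51 (2019), 2372–2389.

[8] M. Ikawa, *A mixed problem for hyperbolic equations of second order with non-homogeneous Neumann type boundary condition*, Osaka J. Math. 6 (1969), 339–374.

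[9] J. Li, I. Witt, H. Yin, *On the global existence and stability of a three-dimensional supersonic conic shock wave*, arXiv:1110.0626. See also *On the global existence and stability of a multi-dimensional supersonic conic shock wave*, Comm. Math. Phys. 329 (2014), 609–640. Our citations follow the arXiv version.

[10] J. Li, I. Witt, H. Yin, *Global multidimensional shock waves for 2-D and 3-D unsteady potential flow equations*, arXiv:1310.3470.

[11] W.-C. Lien, T.-P. Liu, *Nonlinear stability of a self-similar 3-dimensional gas flow*, Comm. Math. Phys. 204 (1999), 525–549.

[12] A. Majda, E. Thomann, *Multi-dimensional shock fronts for second order wave equations*, Comm. Partial Differential Equations 12 (1987), 777–828.

[13] Z. Xin, H. Yin, *Global multidimensional shock wave for the steady supersonic flow past a three-dimensional curved cone*, Anal. Appl. 4 (2006), 101–132.

[14] G. I. Taylor, J. W. Maccoll, *The air pressure on a cone moving at high speeds*, Proc. Roy. Soc. London Ser. A 139 (1933), 278–311.
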